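\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{The Outcome of Dissipation Induced Instabilities and a Sharp Criterion for Steady Lasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a 1:1 resonance, weak damping destabilizes a gyroscopically stabilized equilibrium, and the normal form of the ensuing motion is the detuned Maxwell-Bloch system. We determine for which decay rates this motion must end in a steady state. For any detuning, all solutions converge to an equilibrium at every pump if and only if $3\kappa\le\gamma_\perp+2\gamma_\parallel$. The sufficient condition known so far was $2\kappa\le\gamma_\parallel$. The proof uses an explicit nonpolynomial Lyapunov function built from the past of the intensity. In particular, all solutions of the Lorenz system converge at every Rayleigh number if and only if $3\sigma\le 2b+1$.
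\end{abstract}

\maketitle

Once an equilibrium is known to be unstable, the next question is where the system goes. An equilibrium that owes its stability to gyroscopic forces loses it under arbitrarily weak friction, which is called a {\it dissipation induced instability} \cite{BKMR}. Clerc and Marsden \cite{CM} located this instability in the spectrum of the perturbed 1:1 resonance, related it to the onset of lasing, and proposed a pendulum analog of the laser. With forcing at zero frequency, the normal form of the resonance is the Maxwell-Bloch system \cite{CCT}. This is equivalent to the complex Lorenz system \cite{FGM} and contains, at zero detuning, the real Lorenz system with its usual parameters $\sigma,b,r$ \cite{Haken}. The outcome of the instability may therefore be steady, periodic or chaotic, and the spectrum does not tell which.

To our knowledge, convergence of all solutions at every pump $r$ has been proved only for $2\sigma\le b$ in the real system \cite{KMKK} and for $2\sigma<b$ in the complex one \cite{LR,KMSPS}. Elsewhere the known results restrict the pump. For the real system they require $r<(\sigma+b)(b+1)/\sigma$ \cite{KMKK} or, in Parker's computer assisted proof for $\sigma=10$ and $b=8/3$, $r\le12$ \cite{Parker}. In the opposite direction, Leonov and Chen showed that the real system has a homoclinic orbit to the origin for some $r$ exactly when $3\sigma>2b+1$ \cite{Leonov,Chen}. Under the same inequality it has a stable periodic orbit at large $r$, found by Robbins and Sparrow \cite{Sparrow} and established rigorously by Ovsyannikov {\it et al.} \cite{ORWL}. The absence of homoclinic orbits does not exclude periodic or chaotic motion, so the range $b/2<\sigma\le(2b+1)/3$ remained undecided even without detuning.

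In this letter we close that gap, for every detuning. We first prove convergence for the normal form, which is the main step. We then show that the condition is sharp, by extending the large pump periodic orbit to nonzero detuning. Finally, we apply the result to the laser and to its mechanical analog.

We start from the normal form of Ref.~\cite{CM},
\begin{align}
\ddot A&=(\varepsilon-Z)A-(\mu-i\delta)\dot A-\alpha|A|^2A,\nonumber\\
\dot Z&=-\nu Z+\eta|A|^2,\label{NF}
\end{align}
with the sign of $\nu$ chosen so that it is a relaxation rate. Here $A$ is the complex amplitude of the resonant modes, $Z$ is a real quantity conserved in the Hamiltonian limit, $\varepsilon$ is the bifurcation parameter, $\delta$ the detuning and $\mu$ the damping. We assume
\begin{equation}
\mu,\nu,\alpha>0,\qquad 0<\alpha\nu+\eta<2\alpha\mu,\label{phys}
\end{equation}
which for a laser says that the three decay rates are positive. No parameter needs to be small. The equilibria are the origin $O$ and, for $\varepsilon>0$, the {\it lasing circle}
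\[
\mathcal C:\quad \dot A=0,\quad |A|^2=I_*\equiv\frac{\nu\varepsilon}{\alpha\nu+\eta},\quad Z=\frac{\eta I_*}{\nu}.
\]
The instability of $O$ is dissipation induced when $0<\varepsilon<\delta^2/4$ \cite{CM}. We shall prove the following alternative.

(i) {\it If $2\eta\le\alpha\mu$, then for all $\varepsilon$ and $\delta$ every solution of (\ref{NF}) converges to an equilibrium. For $\varepsilon\le0$ the limit is $O$. For $\varepsilon>0$ every solution outside the stable manifold of $O$, which has codimension two, converges exponentially to a point of $\mathcal C$.}

(ii) {\it If $2\eta>\alpha\mu$, then for each $\delta$ and all sufficiently large $\varepsilon$ there is a solution with nonconstant periodic intensity $|A|^2$. Modulo the phase of $A$, it is an asymptotically stable periodic orbit.}

The last inequality in (\ref{phys}) is used only for (ii). Until we reach that part, we suppose $2\eta\le\alpha\mu$.

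We first recall the local picture for $\varepsilon>0$ \cite{FGM,CM}. The eigenvalues at $O$ are $-\nu$, the roots $\lambda_\pm$ of $\lambda^2+(\mu-i\delta)\lambda=\varepsilon$, and their conjugates. The product of the roots is negative and their sum has real part $-\mu$. Hence
\begin{equation}
{\rm Re}\,\lambda_+>0,\qquad {\rm Re}\,\lambda_-<-\mu,\label{saddle}
\end{equation}
and $O$ is a saddle with two unstable directions. Linearizing at $\mathcal C$ and removing the phase, one finds that an eigenvalue with ${\rm Re}\,\lambda\ge0$ would satisfy
\begin{equation}
\lambda+\frac{\delta^2\lambda}{(\lambda+\mu)^2}
+\frac{2\alpha I_*(\lambda+c)}{(\lambda+\mu)(\lambda+\nu)}=0,\label{char}
\end{equation}
where $c=\nu+\eta/\alpha$ lies in $(0,\mu+\nu)$. The first two terms have nonnegative real part, since $(\lambda+\mu)^2/\lambda=\lambda+2\mu+\mu^2/\lambda$. The third has positive real part, since
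\[
\frac{(\lambda+\mu)(\lambda+\nu)}{\lambda+c}
=\lambda+\frac{(\mu+\nu-c)\lambda}{\lambda+c}+\frac{\mu\nu}{\lambda+c}.
\]
So there is no such eigenvalue. Consequently, a solution that has a limit point on $\mathcal C$ converges exponentially to a point of $\mathcal C$.

For $\eta<0$, statement (i) follows from the known energy argument \cite{LR}. The function
\[
H=|\dot A|^2+(Z-\varepsilon)|A|^2+\frac\alpha2|A|^4-\frac{\nu Z^2}{2\eta}
\]
is coercive because $\alpha\nu+\eta>0$, and $\dot H=-2\mu|\dot A|^2+\dot Z^2/\eta$. By LaSalle's principle, all limit points are equilibria. For $\eta>0$ the two terms in $\dot H$ compete, and a different function is needed.

We therefore take $0\le2\eta\le\alpha\mu$, so that the constants
\[
c_1=\alpha-2\eta/\mu,\qquad c_2=2\eta/\mu
\]
are nonnegative, with sum $\alpha$. We use phase invariant variables, as in Ref.~\cite{VTD}:
\[
I=|A|^2,\qquad R+iJ=A^*\dot A,\qquad Q=|\dot A|^2 .
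\]
They satisfy $IQ=R^2+J^2$ and, with $U=\varepsilon-Z-\alpha I$,
\begin{align*}
\dot I&=2R, & \dot R&=Q+UI-\mu R-\delta J,\\
\dot Q&=2UR-2\mu Q, & \dot J&=\delta R-\mu J .
\end{align*}
Define $Y=\delta I-2J$ and
\begin{equation}
W=-2Q-2\mu R+2(\varepsilon-Z)I-\alpha I^2.\label{W}
\end{equation}
The latter extends the quartic time dependent integral of the Lorenz system at $\sigma=1/3$, $b=0$ \cite{Kus}. Differentiation gives
\begin{align}
\dot Y&=-\mu Y+\mu\delta I,\label{Ydot}\\
\dot W&=-\mu W+\mu c_1I^2+2\nu ZI+2\mu\delta J,\label{Wdot}
\end{align}
and, wherever $I>0$,
\begin{equation}
\frac{d^2}{dt^2}\ln I=\frac WI-\alpha I-\frac{2\delta J}{I}+\frac{4J^2}{I^2}.\label{log}
\end{equation}

These relations show that every solution is bounded for $t\ge0$. Let $M$ be the maximum of $I$ on an interval $[0,t_1]$ of existence, and let $\Gamma$ denote constants independent of $t_1$. Since $\eta\ge0$, we have $Z\ge-|Z(0)|$. On this interval, Eq.~(\ref{Ydot}) gives $|J|\le\Gamma(1+M)$, and then Eq.~(\ref{Wdot}) gives $W\ge-\Gamma(1+M)$. On the other hand,
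\[
W=-2\Big|\dot A+\frac\mu2A\Big|^2+\Big(\frac{\mu^2}{2}+2\varepsilon-2Z\Big)I-\alpha I^2 .
\]
At a time when $I=M$ we obtain $\alpha M^2\le\Gamma(1+M)$. This bounds $I$, and the bounds on $Z$ and $\dot A$ follow from (\ref{NF}).

The limit set of any solution is thus made of solutions that are bounded for all real $t$, which we call {\it complete}. For these we can use the description of the Lorenz system as an oscillator with memory \cite{FMV}. If $f$ is bounded and $a>0$, the only solution of $\dot y=a(f-y)$ that is bounded on the whole line is
\[
[f]_a(t)=a\int_0^\infty e^{-as}f(t-s)\,ds .
\]
We introduce five memories of the intensity,
\begin{gather*}
n=[I]_\nu,\qquad j=[I]_\mu,\qquad k=[j]_\mu,\\
p=[I^2]_\mu,\qquad q=[nI]_\mu .
\end{gather*}
On a complete solution, Eqs.~(\ref{NF}), (\ref{Ydot}) and (\ref{Wdot}) yield
\begin{gather}
Z=\eta n/\nu,\qquad 2J=\delta(I-j),\nonumber\\
W=c_1p+c_2q+\delta^2(j-k).\label{mem}
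\end{gather}

Consider first $\varepsilon\le0$. Comparing (\ref{W}) with (\ref{mem}) and using $\dot k=\mu(j-k)$, we find
\begin{align*}
\frac{d}{dt}\Big(\mu I+\frac{\delta^2k}{\mu}\Big)
={}&2(\varepsilon-Z)I-\alpha I^2-2Q\\
&-c_1p-c_2q\le-\alpha I^2 .
\end{align*}
Hence $I^2$ is integrable on the line. As $\dot I$ is bounded, $I\to0$ when $t\to-\infty$, and so does $k$. The function $\mu I+\delta^2k/\mu$ is nonnegative, nonincreasing and tends to zero at $-\infty$, so it vanishes. The only complete solution is $O$, which proves (i) for $\varepsilon\le0$.

Now let $\varepsilon>0$ and take a complete solution other than $O$. By uniqueness, $A$ cannot vanish on an interval, so the five memories are strictly positive. In fact $A$ never vanishes. At a zero of $A$ we would have $I=J=0$, and (\ref{mem}) would force $\delta=0$. Then $W=c_1p+c_2q>0$, whereas (\ref{W}) gives $W=-2Q\le0$. We may therefore substitute (\ref{mem}) in (\ref{log}), which gives
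\begin{align}
\frac{d^2}{dt^2}\ln I={}&c_1\Big(\frac pI-I\Big)+c_2\Big(\frac qI-I\Big)\nonumber\\
&+\delta^2\Big(\frac{j^2}{I^2}-\frac kI\Big).\label{key}
\end{align}
The variable $\ln I$ is familiar from the Toda form of the laser rate equations \cite{OP}. Equation (\ref{key}), however, involves no adiabatic elimination, and $\varepsilon$ has dropped out of it. We now show that {\it each of its three brackets is a time derivative plus a nonnegative term}.

For the first bracket, $\dot p=\mu(I^2-p)$ gives
\begin{align}
D_1&\equiv\frac pI-I+\frac2\mu\frac{d\sqrt p}{dt}\nonumber\\
&=\frac{(I-\sqrt p)^2(I+\sqrt p)}{I\sqrt p}\ge0 .\label{D1}
\end{align}
For the second, put
\[
\theta=\frac{\mu}{\mu+2\nu},\qquad \xi=\frac{n}{\sqrt q},\qquad
F=\frac{n^\theta(\sqrt q)^{1-\theta}}{\theta\nu}.
\]
We have $d\sqrt q/dt=\frac\mu2(\xi I-\sqrt q)$ and $\dot n=\nu(I-\xi\sqrt q)$. The exponent is chosen so that $(1-\theta)\mu/2=\theta\nu$, and therefore $\dot F=\xi^\theta\{(\xi+\xi^{-1})I-2\sqrt q\}$. Completing the square,
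\begin{align}
D_2\equiv{}&\frac qI-I+\dot F=\frac{(\sqrt q-\xi^\theta I)^2}{I}\nonumber\\
&+\xi^\theta I\,(\xi+\xi^{-1}-\xi^\theta-\xi^{-\theta})\ge0 .\label{D2}
\end{align}
The last factor equals $2\cosh(\ln\xi)-2\cosh(\theta\ln\xi)$, and $0<\theta<1$, so it is positive unless $\xi=1$. For the third bracket, put $v=j/I$ and $w=k/j$. The bracket equals $v(v-w)$, while $\dot w=\mu(v-w)/v$. Thus
\begin{align}
D_3&\equiv\frac{j^2}{I^2}-\frac kI-\frac{1}{3\mu}\frac{d\,w^3}{dt}\nonumber\\
&=\frac{(v-w)^2(v+w)}{v}\ge0 .\label{D3}
\end{align}
Combining (\ref{key})--(\ref{D3}), we conclude that the function
\begin{equation}
L=\frac{2R}{I}+\frac{2c_1}{\mu}\sqrt p+c_2F-\frac{\delta^2}{3\mu}\Big(\frac kj\Big)^3\label{L}
\end{equation}
obeys
\begin{equation}
\dot L=c_1D_1+c_2D_2+\delta^2D_3\ge0 .\label{Ldot}
\end{equation}
Suppose $L$ is constant along the solution. If $c_1>0$, then $p=I^2$ and so $\dot p=0$. If $c_2>0$, then $n=\sqrt q=I$ and so $\dot n=0$. In both cases $I$ is constant. Then $R=J=Q=0$ and $Z$ is constant, so the solution is a point of $\mathcal C$.

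Since $L$ is singular at $O$, we must check separately that a complete solution other than $O$ cannot tend to $O$ as $t\to+\infty$. If it did, $A$ would solve a linear equation whose coefficients tend to those of the linearization at $O$. By Perron's theorem, every nonzero solution of a linear system with convergent coefficients has an exponential rate equal to the real part of an eigenvalue of the limit system \cite{Coppel}. By (\ref{saddle}), $A$ and $\dot A$ would be $\mathcal O(e^{-\mu t})$. Then $\delta j=\delta I-2J$ and $W$ would be $\mathcal O(e^{-2\mu t})$. But $j$, $p$ and $q$ are each bounded below, for $t\ge0$, by a positive multiple of $e^{-\mu t}$. This contradicts the estimate for $\delta j$ if $\delta\ne0$, and the estimate for $W=c_1p+c_2q$ if $\delta=0$.

We can now finish the proof of (i). Let $\Lambda$ be the closure of a complete orbit other than $O$. It is compact and invariant. By dominated convergence the five memories are continuous functions on $\Lambda$, so $L$ is continuous on $\Lambda\setminus\{O\}$. By the preceding paragraph, the orbit has a forward limit point $X\ne O$. Being monotone, $L$ converges along the orbit to $L(X)$. It is therefore constant on the orbit of $X$, and $X\in\mathcal C$. Hence {\it every complete solution other than $O$ converges to $\mathcal C$}. The limit set of an arbitrary solution is compact and invariant, so it either equals $\{O\}$ or meets $\mathcal C$. Together with the local picture, this proves (i).

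We turn to (ii). We use averaging at large pump, as was done for $\delta=0$ in Refs.~\cite{Sparrow,ORWL}. Set $h=\varepsilon^{-1/2}$, $\tau=t/h$, $B=h\sqrt\alpha A$, $u=h^2Z-1$ and $\beta=\eta/\alpha$. The hypothesis of (ii) and (\ref{phys}) give $\mu/2<\beta<2\mu$. With primes for $d/d\tau$,
\begin{align}
B''+(u+|B|^2)B&=-h(\mu-i\delta)B',\nonumber\\
u'&=h\{\beta|B|^2-\nu(u+1)\}.\label{scaled}
\end{align}
The quantities $e=2|B'|^2+2u|B|^2+|B|^4$ and $\ell={\rm Im}(B^*B')$ are slow:
\begin{align*}
e'&=-4h\mu|B'|^2+2|B|^2u',\\
\ell'&=h\{-\mu\ell+\tfrac12\delta(|B|^2)'\}.
\end{align*}
For $h=\ell=0$ and $e>0$, the solution is, up to a phase, $B=\sqrt{2x}\,\omega\,{\rm cn}(\omega\tau|x)$, where $\omega^4=e+u^2$ and $x=(1-u/\omega^2)/2$. Its intensity has period $T=2\mathsf K/\omega$ and mean
\[
m(e,u)=2\omega^2G(x),\qquad G=\mathsf E/\mathsf K-1+x,
\]
where $\mathsf K(x)$ and $\mathsf E(x)$ are the complete elliptic integrals. Their standard derivatives give $dG/dx=\frac12-G^2/\{2x(1-x)\}$. Writing partial derivatives as subscripts, we obtain
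\begin{equation}
m_e=\frac{2em+ue-um^2}{4e(e+u^2)}.\label{me}
\end{equation}
Averaging $(BB')'$ and $e$ over a period gives $\langle B'^2\rangle=(e-um)/3$ and $\langle B^4\rangle=(e-4um)/3$.

Modulo the phase, the maxima of $|B|$ define a local section transverse to these orbits, with coordinates $(e,u,\ell)$. The return map is smooth in these coordinates and in $h$. It has the form ${\rm id}+hTV+\mathcal O(h^2)$, where $T$ is the unperturbed return time and $V$ is the average of $(e',u',\ell')/h$. The third component of $V$ is $-\mu\ell$, because the detuning multiplies a total derivative. At $\ell=0$ the other two components are $2mf+g$ and $f$, where
\begin{gather*}
f=\beta m-\nu(u+1),\qquad g=2\beta(e-um)(\psi_0-\psi),\\
\psi=\frac{e+m^2}{e-um},\qquad \psi_0=\frac{4\beta-2\mu}{3\beta}\in(0,1).
\end{gather*}

To find a zero of $V$, fix $u<0$. As $e\to0$, we have $m\sim4|u|/|\ln e|$ and $\psi\to0$. For large $e$, we have $m>-u$ and $\psi>1$. So $\psi=\psi_0$ for some $e$. The scaling $(e,u)\mapsto(\rho^2e,\rho u)$ preserves $\psi$ and multiplies the positive quantity $\beta m-\nu u$ by $\rho$. We choose $\rho$ to make this quantity equal to $\nu$, and then $f=g=0$.

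At this zero the Jacobian of $V$ is block triangular. Its eigenvalues are $-\mu$ and those of $S=\partial(2mf+g,f)/\partial(e,u)$, which does not depend on $\delta$. The scaling gives $2eg_e+ug_u=0$ and $2ef_e+uf_u=\nu$, so
\[
\det S=g_ef_u-g_uf_e=\nu g_e/u .
\]
From (\ref{me}),
\[
(e-um)^2\psi_e=-m(m+u)+4e(e+u^2)m_e^2 .
\]
This is positive, since $\psi<1$ means $m+u<0$. Thus $g_e<0$ and $\det S>0$. By the implicit function theorem, the return map has a fixed point near the zero of $V$ for all small $h$.

The trace of $S$ can be computed at $\delta=0$. There the fixed point corresponds to a real orbit of period $2T+\mathcal O(h)$, and the real form of (\ref{scaled}) has divergence $-h(\mu+\nu)$. Liouville's formula gives
\[
(1+hT\,{\rm tr}\,S)^2=1-2hT(\mu+\nu)+\mathcal O(h^2),
\]
so ${\rm tr}\,S=-(\mu+\nu)$. Hence, for any $\delta$, all three eigenvalues $\lambda$ of the Jacobian of $V$ have negative real part. The multipliers $1+hT\lambda+o(h)$ of the fixed point then lie inside the unit circle for small $h>0$. This proves (ii).

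The convergence proof has two extensions that matter for perturbed Hamiltonian systems. The first allows several nearly conserved quantities. Let $Z$ be a finite sum of variables with $\dot Z_i=-\nu_iZ_i+\eta_i|A|^2$, where $\nu_i,\eta_i>0$, and put $\eta=\sum_i\eta_i$. The middle term of (\ref{key}) becomes a sum with weights $2\eta_i/\mu$, and (\ref{D2}) applies to each summand with its own $\nu_i$. The last term of (\ref{char}) becomes a convex combination, with weights $\eta_i/\eta$, of terms of the same form. The other steps are unchanged. Thus (i) holds whenever $2\sum_i\eta_i\le\alpha\mu$, whatever the rates $\nu_i$, with $I_*=\varepsilon/(\alpha+\sum_i\eta_i/\nu_i)$.

The second concerns the terms dropped from a normal form. Let $\varepsilon>0$ and $0\le2\eta\le\alpha\mu$, and fix a ball in phase space and a distance $d>0$. Add to the vector field a continuous remainder, which may depend on time and break the phase symmetry. {\it If the remainder is uniformly small enough, each solution that stays in the ball eventually remains within distance $d$ of $O$ or within distance $d$ of $\mathcal C$.} Indeed, $\mathcal C$ is exponentially attracting. It therefore has an open neighborhood $\mathcal N$ such that, for small remainders, solutions entering $\mathcal N$ stay within $d$ of $\mathcal C$. If the claim failed, there would be solutions, with remainders tending to zero, that avoid $\mathcal N$ and are at distance at least $d$ from $O$ at arbitrarily late times. Shifting those times to zero and applying the Arzel\`a-Ascoli theorem gives a complete solution of (\ref{NF}), other than $O$, that avoids $\mathcal N$. We have shown that there is none.

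We now apply the result to the single mode laser. In the frame of the steady emission, the field $E$, the polarization $P$ and the inversion $N$ obey
\begin{align}
\dot E&=-\kappa(1-i\Delta)E+\kappa P,\nonumber\\
\dot P&=-\gamma_\perp(1+i\Delta)P+\gamma_\perp NE,\nonumber\\
\dot N&=\gamma_\parallel\{r-N-{\rm Re}(E^*P)\},\label{MB}
\end{align}
with pump $r$ and detuning $\Delta$. Eliminating $P$ and setting $A=E$ and $Z=\kappa\gamma_\perp(r-N)-\alpha|E|^2$ gives exactly (\ref{NF}), with
\begin{gather*}
\mu=\kappa+\gamma_\perp,\qquad \nu=\gamma_\parallel,\qquad \alpha=\gamma_\perp\gamma_\parallel/2,\\
\eta=\alpha(2\kappa-\gamma_\parallel),\qquad \delta=\Delta(\kappa-\gamma_\perp),\\
\varepsilon=\kappa\gamma_\perp(r-1-\Delta^2).
\end{gather*}
Since $\alpha\nu+\eta=2\alpha\kappa$, assumption (\ref{phys}) holds. Therefore, {\it for any given detuning, all solutions of (\ref{MB}) converge to an equilibrium at every pump if and only if}
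\begin{equation}
3\kappa\le\gamma_\perp+2\gamma_\parallel .\label{crit}
\end{equation}
This covers the class B regime $\gamma_\parallel\ll\kappa\ll\gamma_\perp$, which the energy condition $2\kappa\le\gamma_\parallel$ misses. Criterion (\ref{crit}) is stricter than the good cavity condition $\kappa<\gamma_\perp+\gamma_\parallel$, which guarantees local stability of the steady emission \cite{FGM}. Between the two, stable steady and pulsed emission coexist at large pump.

For $\Delta=0$ and real fields, (\ref{MB}) is a rescaling of the Lorenz system with $\sigma=\kappa/\gamma_\perp$ and $b=\gamma_\parallel/\gamma_\perp$, and the orbit in (ii) can be taken real. Hence {\it all solutions of the Lorenz system converge to an equilibrium for every $r$ if and only if $3\sigma\le2b+1$}. The Leonov-Chen line for homoclinic orbits is thus also the exact boundary for periodic orbits and chaos to be absent at all $r$.

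The mechanical laser of Ref.~\cite{CM} is a double pendulum on a rotating support driven by a constant torque. In the reduction to (\ref{NF}) given there, $\mu$ and $\alpha$ do not depend on the moment of inertia of the support, while $\eta$ tends to zero as that moment grows. Provided $\alpha\nu+\eta>0$, a sufficiently massive support therefore puts the reduced equations in case (i). Their dissipation induced instability then saturates at the constant intensity $I_*$ for almost every initial condition. Here we take the reduction as given, and make no claim about the full pendulum equations.

To summarize, in the normal form of the damped and pumped 1:1 resonance, the inequality $2\eta\le\alpha\mu$ is necessary and sufficient for every motion to become steady at every pump, and the detuning plays no role in it. When it holds, the spectral threshold $\varepsilon=0$ of Ref.~\cite{CM} is also the global threshold, and no further transition follows. When it fails, stable pulsations occur at large pump. Finding the smallest pump at which convergence is lost in that case, which includes the classical values $\sigma=10$, $b=8/3$, remains open.

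\end{document}
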